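\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zm}{\mathbb{Z}/m\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}[1]{\Vert #1\Vert_{\mathrm{T.V.}}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{A short proof of sharp mixing for the upper triangular matrix walk over $\Zm$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nestoridi and Sly proved that the walk on $n\times n$ uni-upper triangular matrices over $\Zm$, driven by adjacent row operations, mixes in $O(m^2n\log n+n^2m^{o(1)})$ steps. We give a short, self-contained proof that treats prime and composite $m$ alike. It improves the factor $m^{o(1)}$ to $\log m$, and the resulting bound is optimal up to a constant.
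\end{abstract}

\section{Introduction}

Fix integers $n,m\geq 2$, and write $G_n(m)$ for the group of upper triangular $n\times n$ matrices over $\Zm$ whose diagonal entries all equal one. The upper triangular walk $(X_s)_{s\geq0}$ on this group moves as follows. At step $s$, draw an index $i_s$ uniformly from $\{1,\ldots,n-1\}$ and a sign $a_s$ equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, all draws being independent. Then add $a_s$ times row $i_s+1$ to row $i_s$.

The uniform measure $U$ on $G_n(m)$ is stationary. Convergence to it is measured by
\[
d_n(t):=\max_{A\in G_n(m)}\tv{\mathbb{P}(X_t\in\cdot\mid X_0=A)-U}
\]
and by the mixing time $t_{mix}(\varepsilon):=\min\{t: d_n(t)\leq\varepsilon\}$. We prove the following bound.

\begin{theorem}\label{main}
Let $C=10^5$. For all $n,m\geq2$ and $c\geq0$, we have
\[
d_n(t)\leq e^{-c}\qquad\text{whenever}\qquad t\geq C\,(m^2n\log n+n^2\log m+c\,m^2n).
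\]
\end{theorem}

This implies the main result of Nestoridi and Sly \cite{NS}, that the mixing time is $O(m^2n\log n+n^2m^{o(1)})$. Their factor $m^{o(1)}$ is $e^{O(\sqrt{\log m})}$ for prime $m$ and $e^{O((\log m)^{2/3})}$ in general. The rate of decay after the mixing time stated in \cite{NS} needs a correction when $m$ is superpolynomial in $n$. Remark \ref{window} explains this, and shows that Theorem \ref{main} gives the stated rate in the whole range where it can hold.

Standard arguments, which play no part in the proof of Theorem \ref{main}, show that both terms of our bound are needed.

\begin{theorem}\label{lower}
There is a constant $\kappa>0$ such that for all $n\geq3$ and $m\geq2$, we have
\[
t_{mix}(1/4)\geq\kappa\,(m^2n\log n+n^2\log m).
\]
\end{theorem}

The dependence on each parameter separately was understood first. For fixed $n$, Diaconis and Saloff-Coste \cite{DSC} showed that the mixing time has order $m^2$. Bounds for growing $n$ were obtained by Stong \cite{Stong} from the spectral gap, and by Arias-Castro, Diaconis and Stanley \cite{ADS} and Nestoridi \cite{N} from super-character theory. Peres and Sly \cite{PS} found the order $n^2$ for $m=2$, using the spectral gap of the East model. Diaconis and Hough \cite{DH} proved that, for fixed $n$ and prime $m$, an entry on the $k$--th diagonal mixes in order $m^{2/k}$ steps. Their theorem is a main input of \cite{NS}, where a further argument transfers it to composite $m$.

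Among later work, Huang \cite{Huang} proved cutoff for conjugacy-invariant relatives of the walk. Hermon, Huang and Salez \cite{HHS} reduced mixing on a nilpotent group to mixing on its abelianization, under a degree condition which here requires $m$ to be at least exponential in $n$.

Our proof starts in the same way as \cite{NS}: we condition on the rows below a given row and take the Fourier transform of that row. The conditioning, and the use of the vector-valued chain $X_sy$, go back to \cite{PS}. Nestoridi and Sly then show that, with high probability, a coordinate of $X_sy$ is often far from zero, for all $y$ at once. This takes up most of their paper. We instead write the \emph{expected} Fourier coefficients in terms of powers of a symmetric matrix, by the usual Feynman--Kac formula, and bound one eigenvalue (Lemma \ref{gap}). The bound comes from cutting the set of frequencies into pieces and moving the pieces by row operations, a technique from the work of Burger \cite{Burger}, Shalom \cite{Shalom} and Kassabov \cite{Kassabov} on Kazhdan constants. Our contribution is a choice of pieces $B_1,B_2,\ldots$ for which two disjoint copies of $B_{j+2}$ can be moved cheaply into $B_j$. We use neither \cite{DH}, nor results on the East model, nor concentration inequalities.

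\section{Preliminaries}

Each step multiplies on the left by a random element of $G_n(m)$, so the distance to $U$ does not depend on $X_0$. We take $X_0$ to be the identity and fix a time $t$. For $x\in\Zm$, let $|x|\in[0,m/2]$ be the distance from $x$ to $0$ on the cycle. We will use the inequality
\begin{equation}\label{sine}
\sin^2(\pi x/m)\geq 4|x|^2/m^2 .
\end{equation}

\subsection{The reduction to one row}

For $1\leq r\leq n-1$, let $R_r\in(\Zm)^{n-r}$ be the part of row $r$ of $X_t$ that lies to the right of the diagonal. Let $\mathcal F_r$ be the $\sigma$--algebra generated by all the indices $i_s$ and by the signs $a_s$ of the steps with $i_s>r$. It determines the whole history of the rows below row $r$. Let $q_r$ be the conditional law of $R_r$ given $\mathcal F_r$, and let $u_r$ be the uniform measure on $(\Zm)^{n-r}$. The first lemma is the induction of \cite{PS,NS}.

\begin{lemma}\label{rows}
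We have
\[
d_n(t)\leq\sum_{r=1}^{n-1}\E\,\tv{q_r-u_r}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_r$ be the total variation distance of $(R_r,\ldots,R_{n-1})$ from uniform, so that $\Delta_1=d_n(t)$ and $\Delta_n=0$. Since $R_{r+1},\ldots,R_{n-1}$ are $\mathcal F_r$--measurable, replacing $R_r$ by an independent uniform vector changes the law of $(R_r,\ldots,R_{n-1})$ by at most $\E\,\tv{q_r-u_r}$. The new law is at distance $\Delta_{r+1}$ from uniform. Hence $\Delta_r\leq\Delta_{r+1}+\E\,\tv{q_r-u_r}$, and we sum over $r$.
\end{proof}

It is therefore enough to prove the following estimate for a single row.

\begin{proposition}\label{q}
Let $h\geq1$ and $t\geq 2^{14}n\big((n+2m)\log m+hm^2\big)$. For every $r$, we have
\[
4\,\E\,\tv{q_r-u_r}^2\leq ne^{-h}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h=3\log n+2c$. Since $2m\log m\leq m^2\leq2m^2\log n$ and $5\cdot2^{14}\leq C$, the time $t$ satisfies the hypothesis of Proposition \ref{q}. Lemma \ref{rows} and the Cauchy--Schwarz inequality give $d_n(t)\leq n^{3/2}e^{-h/2}=e^{-c}$.
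\end{proof}

\subsection{The averaged $\ell^2$ bound}

For $1\leq k\leq n-1$, let
\[
\Omega_k=\{z\in(\Zm)^k: z_k\neq0\}.
\]
Inner products and norms of real functions on $\Omega_k$ are taken with respect to counting measure. For $1\leq j<k$, let $T_j$ be the permutation of $\Omega_k$ that replaces $z_j$ by $z_j+z_{j+1}$. Define
\[
H_kf(z)=\sin^2\Big(\frac{\pi z_1}{m}\Big)f(z)+\sum_{j=1}^{k-1}\frac{2f(z)-f(T_jz)-f(T_j^{-1}z)}{4}
\]
and $M_k=I-\frac{1}{n-1}H_k$. The operator $H_k$ is symmetric, with quadratic form
\begin{equation}\label{form}
\langle f,H_kf\rangle=\sum_{z\in\Omega_k}\sin^2\Big(\frac{\pi z_1}{m}\Big)f(z)^2+\frac14\sum_{j=1}^{k-1}\norm{f\circ T_j-f}^2 .
\end{equation}
This lies between $0$ and $k\norm f^2$, so the eigenvalues of $M_k$ lie in $[0,1]$.

\begin{lemma}\label{ltwo}
Let $\one$ be the constant function one. For every $r$, we have
\[
4\,\E\,\tv{q_r-u_r}^2\leq\sum_{k=1}^{n-r}\langle\one,M_k^t\one\rangle .
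\]
\end{lemma}

\begin{proof}
For $y\in(\Zm)^{n-r}$, let $\widehat q_r(y)=\E\big(e^{2\pi\mathrm{i}\,R_r\cdot y/m}\mid\mathcal F_r\big)$. The Cauchy--Schwarz inequality and Plancherel's identity give
\begin{equation}\label{planch}
4\tv{q_r-u_r}^2\leq\sum_{y\neq0}|\widehat q_r(y)|^2 .
\end{equation}
Fix $y\neq0$ and let $y_k$ be its last non-zero coordinate. Put $r$ zeros in front of $y$ to get a column vector $\overline y$ of length $n$. The vector $X_s\overline y$ starts at $\overline y$ and undergoes the same row operations as $X_s$. Its entry in position $r+k$ is therefore always $y_k$, and the later entries are always zero. Let $Z_s\in\Omega_k$ consist of its entries in positions $r+1,\ldots,r+k$. Then $Z_s=T_j^{a_s}Z_{s-1}$ if $i_s=r+j$ with $1\leq j<k$, and $Z_s=Z_{s-1}$ otherwise. The entry of $X_t\overline y$ in position $r$ is
\[
R_r\cdot y=\sum_{s\leq t:\ i_s=r}a_sZ_{s-1}(1).
\]
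Given $\mathcal F_r$, the path $(Z_s)$ is known, while the signs in this sum are independent and have their original law. Since $\E\,e^{2\pi\mathrm{i}\,a_sx/m}=1-\sin^2(\pi x/m)$, we get
\[
\widehat q_r(y)=\prod_{s=1}^tw_s,\qquad\text{where}\quad w_s=1-1_{\{i_s=r\}}\sin^2\Big(\frac{\pi Z_{s-1}(1)}{m}\Big).
\]
In particular, $0\leq\widehat q_r(y)\leq1$. For any $f$, averaging over $(i_s,a_s)$ shows that the expectation of $w_sf(Z_s)$ given the first $s-1$ steps is $M_kf(Z_{s-1})$. Applying this for $s=t,t-1,\ldots,1$ gives
\[
\E\,|\widehat q_r(y)|^2\leq\E\,\widehat q_r(y)=(M_k^t\one)(y_1,\ldots,y_k).
\]
Now sum over $y$ and use \eqref{planch}.
\end{proof}

\section{The eigenvalues of $H_k$}

This section proves the main lemma.

\begin{lemma}\label{gap}
For $k\geq2$, every eigenvalue of $H_k$ is at least $2^{-14}m^{-2/k}$.
\end{lemma}

Fix $k\geq2$ and $f:\Omega_k\to\mathbb R$, and set $K=m^{1/k}$. For a set $B\subset\Omega_k$ and a permutation $\sigma$ of $\Omega_k$, write
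\[
\norm f_B=\norm{f1_B}\qquad\text{and}\qquad D(\sigma)=\norm{f\circ\sigma-f}.
\]
Composing with a permutation preserves the norm. Hence $D(\sigma^{-1})=D(\sigma)$, and the triangle inequality gives
\begin{equation}\label{move}
D(\sigma\tau)\leq D(\sigma)+D(\tau)\qquad\text{and}\qquad\norm f_B\leq\norm f_{\sigma(B)}+D(\sigma).
\end{equation}

The first term of \eqref{form} controls $f$ where $z_1$ is far from zero, but all we know about a point of $\Omega_k$ is that $|z_k|\geq1$. We interpolate geometrically between these two scales.

\begin{definition}
Let $\theta_j=m/(8K^j)$. Coordinate $j$ of $z\in\Omega_k$ is \emph{large} if $|z_j|\geq\theta_j$, and \emph{small} otherwise. Let $B_j$ be the set of $z\in\Omega_k$ whose first large coordinate is $j$.
\end{definition}

Since $\theta_k=1/8$, coordinate $k$ is always large, so $B_1,\ldots,B_k$ partition $\Omega_k$. The next lemma uses a large coordinate to make the preceding one large.

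\begin{lemma}\label{phi}
For $1\leq j<k$, there is a permutation $\phi_j$ of $\Omega_k$ that changes only coordinate $j$ and has the following properties.
\begin{enumerate}
\item[(a)] If coordinate $j$ of $z$ is small and coordinate $j+1$ is large, then coordinate $j$ of $\phi_j(z)$ is large.
\item[(b)] $D(\phi_j)\leq3K\,D(T_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Zm$, let $p(x)=\lceil2\theta_j/|x|\rceil$ if $|x|\geq\theta_{j+1}$, and $p(x)=0$ otherwise. Then $p(x)\leq\lceil2K\rceil\leq3K$. Each set $S_x=\{z\in\Omega_k:z_{j+1}=x\}$ is invariant under $T_j$, so we can define a permutation by setting $\phi_j=T_j^{p(x)}$ on $S_x$. Telescoping gives
\[
\norm{f\circ\phi_j-f}_{S_x}\leq p(x)\norm{f\circ T_j-f}_{S_x}.
\]
Squaring and summing over $x$ proves (b).

For (a), put $x=z_{j+1}$ and $p=p(x)$. If $|x|\geq2\theta_j$, then $p=1$. Otherwise $2\theta_j\leq p|x|<4\theta_j\leq m/2$, so that $|px|=p|x|$. In both cases $|px|\geq2\theta_j$, and therefore $|z_j+px|\geq2\theta_j-|z_j|>\theta_j$.
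\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Write $\mathcal E=\langle f,H_kf\rangle$, $b_j=\norm f_{B_j}$, $\eta_j=D(\phi_j)$ and $\eta=(\sum_{j<k}\eta_j^2)^{1/2}$. By \eqref{sine}, we have $\sin^2(\pi z_1/m)\geq(4K)^{-2}$ on $B_1$. Together with \eqref{form} and Lemma \ref{phi}(b), this gives
\begin{equation}\label{cost}
b_1\leq4K\sqrt{\mathcal E}\qquad\text{and}\qquad\eta\leq6K\sqrt{\mathcal E}.
\end{equation}
Since $\phi_1(B_2)\subset B_1$, \eqref{move} gives $b_2\leq b_1+\eta$.

Now let $1\leq j\leq k-2$. Start from a point of $B_{j+2}$ and record whether each of the coordinates $j,j+1,j+2$ is small ($\mathsf S$) or large ($\mathsf L$). We have
\[
\mathsf{SSL}\ \xrightarrow{\ \phi_{j+1}\ }\ \mathsf{SLL}\ \xrightarrow{\ \phi_j\ }\ \mathsf{LLL}\ \xrightarrow{\ \phi_{j+1}^{-1}\ }\ \mathsf{LSL}.
\]
The first two arrows are Lemma \ref{phi}(a). The third restores the original value of $z_{j+1}$, because $\phi_{j+1}$ shifts $z_{j+1}$ by an amount that depends only on $z_{j+2}$, which has not changed. The coordinates before $j$ stay small throughout. Thus
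\[
\phi_j\phi_{j+1}(B_{j+2})\qquad\text{and}\qquad\phi_{j+1}^{-1}\phi_j\phi_{j+1}(B_{j+2})
\]
are \emph{disjoint} subsets of $B_j$. On one of them, the norm of $f$ is at most $b_j/\sqrt2$. By \eqref{move},
\[
b_{j+2}\leq\frac{b_j}{\sqrt2}+\eta_j+2\eta_{j+1}.
\]
Since $\sum_jb_j^2=\norm f^2$, the triangle inequality in $\ell^2$ gives
\[
\norm f\leq b_1+b_2+\Big(\sum_{j=1}^{k-2}b_{j+2}^2\Big)^{1/2}\leq2b_1+4\eta+\frac{\norm f}{\sqrt2}.
\]
By \eqref{cost}, the right hand side is at most $32K\sqrt{\mathcal E}+\frac34\norm f$. Hence $\norm f^2\leq2^{14}K^2\mathcal E$ for every $f$, which proves the lemma.
\end{proof}

\section{The proof of Proposition \ref{q}}

\begin{proof}[Proof of Proposition \ref{q}]
By Lemma \ref{ltwo}, it suffices to show that $\langle\one,M_k^t\one\rangle\leq e^{-h}$ for $1\leq k\leq n-1$.

The matrix $M_1$ is diagonal. Using \eqref{sine}, $t\geq hm^2n$ and $h\geq1$, we get
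\[
\langle\one,M_1^t\one\rangle\leq\sum_{x\neq0}\exp\Big(-\frac tn\sin^2\frac{\pi x}{m}\Big)\leq2\sum_{j\geq1}e^{-4hj^2}\leq e^{-h}.
\]

For $k\geq2$, Bernoulli's inequality gives $m^{2/k}\leq1+2m/k\leq(n+2m)/k$. Also $m^{2/k}\leq m^2$. The hypothesis on $t$ therefore implies $2^{-14}m^{-2/k}\,t/n\geq k\log m+h$. Since the eigenvalues of $M_k$ are non-negative and $\norm\one^2\leq m^k$, Lemma \ref{gap} gives
\[
\langle\one,M_k^t\one\rangle\leq m^k\exp\big(-2^{-14}m^{-2/k}\,t/n\big)\leq e^{-h}.\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{The lower bound}

The first term comes from the usual second moment argument, applied to the entries just above the diagonal. The second comes from counting. For prime $m$ it also follows from Ellenberg's estimate for the diameter of the Cayley graph; see \cite{ET}.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $N=n-1\geq2$ and $\beta=1-\sin^2(\pi/m)/N$. Since $\beta\geq1/2$, we have $\log(1/\beta)\leq2(1-\beta)\leq2\pi^2/(m^2N)$. Let $g_i(X)=\cos(2\pi X(i,i+1)/m)$. Under $U$, the $g_i$ are independent and have mean zero. Step $s$ adds $a_s$ to the entry $(i_s,i_s+1)$ and fixes the other entries $(i,i+1)$. Hence $\E\,g_i(X_t)=\beta^t$, which gives
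\begin{equation}\label{relax}
d_n(t)\geq\frac12\beta^t\geq\frac12\exp\Big(-\frac{2\pi^2t}{m^2N}\Big).
\end{equation}
Similarly, $\E\,g_i(X_t)g_j(X_t)=(2\beta-1)^t\leq\beta^{2t}$ for $i\neq j$. So $\sum_ig_i$ has variance at most $N$, both at time $t$ and under $U$. Chebyshev's inequality, applied to the event $\{\sum_ig_i\geq N\beta^t/2\}$, gives $d_n(t)\geq1-8/(N\beta^{2t})$.

Now take $t=t_{mix}(1/4)$. The two bounds give $\beta^t\leq1/2$ and $\beta^{2t}\leq16/N$. Thus $\beta^{7t}\leq1/(2N)\leq1/n$, and
\begin{equation}\label{firstterm}
t\geq\frac{m^2N\log n}{14\pi^2}.
\end{equation}

Next, two steps whose indices differ by at least two commute. Swapping consecutive steps with $i_{s+1}\leq i_s-2$ lowers the number of inversions of $(i_s)$. So every possible value of $X_t$ is produced by a sequence of steps in which $i_s+s$ is non-decreasing. There are at most $\binom{n+2t}{t}\leq2^{n+2t}$ such sequences of indices, and $3^t$ sequences of signs. As $d_n(t)\leq1/4$, we must have
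\[
2^n12^t\geq\tfrac34\,m^{n(n-1)/2}.
\]
Hence $n^2\log m=O(t+n)$, and $n=O(t)$ by \eqref{firstterm}.
\end{proof}

\begin{remark}\label{window}
Theorems 1 and 2 in the arXiv version of \cite{NS} assert that, for suitable positive constants $\gamma,\gamma',\delta$ and all $c>0$,
\begin{equation}\label{theirs}
d_n\Big(t'+\frac{c\,t'}{\log(n+m)}\Big)\leq e^{-c},
\end{equation}
where $t'=\gamma\big(m^2n\log n+n^2e^{\delta(\log m)^\alpha}\big)+\gamma'm^2n\log\log n$, with $\alpha=1/2$ for prime $m$ and $\alpha=2/3$ in general. (We round times up to integers.)

Take $\delta=\gamma'=1$ and $\gamma$ large. Since $\log m\leq e^{(\log m)^\alpha}$, Theorem \ref{main} gives \eqref{theirs} with $\log n$ in place of $\log(n+m)$, for all $n,m\geq2$ and both values of $\alpha$. For any fixed $A$, it gives \eqref{theirs} as written for all $m\leq n^A$, with $\gamma$ depending on $A$.

No larger range is possible. For $n\geq3$, letting $c\to\infty$ in \eqref{theirs} and comparing with \eqref{relax} forces $t'/\log(n+m)\geq m^2(n-1)/(2\pi^2)$. When $m\geq n$ we have $t'=O(m^2n\log n)$, so this requires $\log m=O(\log n)$. The denominator in \eqref{theirs} should therefore read $\log n$. The correction does not affect the mixing time bound of \cite{NS}.
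\end{remark}

\end{document}
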